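\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{defi}[thm]{DEFINITION}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\id}{{\rm Id}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\numberwithin{equation}{section}

\begin{document}

\title{\bf Subadditivity of the Entropy by Comparison with a Single Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlen and Cordero--Erausquin on the subadditivity of the entropy in $\R^n$, including the finiteness criterion and all cases of equality. From the entropies of the marginals of a random vector we write down one Gaussian vector that improves both sides of the inequality separately. The comparison takes one change of variables and the concavity of the logarithm. No optimization, splitting or approximation enters it, and it needs no smoothness or moments. The cases of equality can therefore be read from the same computation.
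\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 26D15, 94A17}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with density $f$. We use the sign convention of \cite{CC} for its {\em entropy},
$$S(X)=S(f)=\int f\ln f\, ,$$
so that a Gaussian vector with covariance $K$ has entropy $-\frac12\ln\det(2\pi eK)$. Fix nonzero vectors $a_1,\dots,a_m$ spanning $\R^n$ and weights $c_1,\dots,c_m\in[0,1]$, and put
\begin{equation}\label{F}
F(X)=\sum_{j=1}^m c_j\,S(a_j\cdot X)-S(X)\, .
\end{equation}
Two questions arise.

\medskip
\noindent{\it (1)} What is the supremum of $F$, and when is it finite?

\smallskip
\noindent{\it (2)} When is the supremum attained, and by which $X$?
\medskip

For an orthonormal basis with unit weights the answers are classical: the supremum is $0$, and it is attained when the coordinates are independent. Carlen and Cordero--Erausquin \cite[Theorems 3.1 and 3.9]{CC} answered both questions in general. In particular, they showed that the supremum can be computed on Gaussian vectors. Their proof has three stages. The heat flow handles Ball's {\em geometric} case \cite{Ball}, in which the $a_j$ are unit vectors and $\sum c_j\,a_j\otimes a_j=\id$. A nonlinear system, solved by Barthe \cite{B}, provides coordinates that bring interior weights to this case. An inductive splitting then deals with weights on the boundary.

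They also showed that the problem is dual to the rank one Brascamp--Lieb inequality \cite{BL}, which has many proofs. Barthe's \cite{B} uses monotone transport. It bounds a Jacobian by the optimal Gaussian constant, applies a duality of quadratic forms, and optimizes over the Gaussian targets. Other proofs use heat flow and splitting \cite{CLL,BCCT}, stochastic control \cite{Le}, or a doubling of variables \cite{Li,AJN}. Courtade's note \cite{Co} takes a brief route to the Gaussian constant through Brenier maps, regularization and Monge--Amp\`ere regularity.\footnote{The argument posted there also uses $\det(Q^tM^2Q)=\det(Q^tMQ)^2$, for $M$ positive definite and $Q$ an isometric embedding. This holds only when $M$ preserves the range of $Q$.} The cases of equality have required further arguments; see \cite{B,CLL,V,ACZ}.

The proof given here rests on the following statement.

\medskip
{\it Suppose that the $c_j$ are positive with sum $n$. Let $\sigma_j^2$ be the variance of a Gaussian variable with the same entropy as $a_j\cdot X$, and let $Z$ be the centered Gaussian vector with covariance $\big(\sum_j c_j\sigma_j^{-2}\,a_j\otimes a_j\big)^{-1}$. Then
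\begin{equation}\label{two}
S(X)\ge S(Z)\qquad\text{and}\qquad \sum_j c_j\,S(a_j\cdot X)\le\sum_j c_j\,S(a_j\cdot Z)\, .
\end{equation}}

Thus $F(X)\le F(Z)$. The idea is to let the coordinates depend on $X$. We do not look for coordinates in which the given weights are geometric, and these need not exist. We accept coordinates that are geometric for {\em other} weights, and choose them so that the discrepancy between the two sets of weights contributes a relative entropy with the favorable sign.

Several ingredients are borrowed. The map used for the first inequality in (\ref{two}), and the two matrix inequalities that go with it, come from Barthe's proof of the geometric case. The closest precedent for our normalization is the proof by Rioul and Zamir \cite{RZ} of the Zamir--Feder inequality for independent variables. They equalize entropies, orthonormalize, and use transports with $\E\ln T'=0$. For Gaussian $X$, passing to $Z$ is one round of the scaling algorithm studied in \cite{GGOW}. Comparisons at fixed entropies appear in \cite{AC}, where they are deduced from the forward-reverse Brascamp--Lieb theorem. What is new, to our knowledge, is the direct proof of (\ref{two}), and its use to dispense with both the search for optimal coordinates and the splitting.

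Section 2 recalls Gibbs' inequality and, for completeness, the duality of \cite{CC}. Only the former is needed in Section 3, where we answer the two questions. Section 4 gives two consequences. Apart from textbook facts, the one result we quote is the change of variables formula (\ref{cov}).

\section{Gibbs' inequality and the Brascamp--Lieb duality}

Entropy is defined in the same way on any measure space, and ``finite entropy'' means that $f\ln f$ is integrable. Let $f$ be a probability density with finite entropy, and let $q\ge0$ satisfy $\int q\le1$. Integrating $f\ln(q/f)\le q-f$ over $\{f>0\}$ gives {\em Gibbs' inequality}
\begin{equation}\label{gibbs}
\int f\ln q\le S(f)\, ,\qquad\text{with equality only if $q=f$ a.e.}
\end{equation}
Taking for $q$ a product of marginals gives the classical subadditivity of the entropy. In particular, if the vectors $a_j$, $j\in B$, form a basis, with matrix $A_B$, then
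\begin{equation}\label{classical}
\sum_{j\in B}S(a_j\cdot X)\le S(X)-\ln|\det A_B|\, .
\end{equation}

Now let $p_j:(\Omega,\mu)\to(M_j,\nu_j)$ be measurable maps between $\sigma$-finite spaces, such that every probability density $f$ on $\Omega$ has marginal densities $f_j$ on the $M_j$. Let $c_j>0$. We call $f$ {\em admissible} if $f$ and all the $f_j$ have finite entropy. The next theorem, and in substance its proof, are from \cite[Section 2]{CC}.

\begin{thm}\label{dual}
For $D\in\R$ the following are equivalent:

{\rm (i)} $\int_\Omega\prod_j(g_j\circ p_j)^{c_j}\dd\mu\le e^D$ for all probability densities $g_j$ on $M_j$;

{\rm (ii)} $\sum_jc_jS(f_j)\le S(f)+D$ for all admissible $f$.

\noindent When they hold, an admissible $f$ gives equality in {\rm (ii)} if and only if $f=e^{-D}\prod_j(g_j\circ p_j)^{c_j}$ for some densities $g_j$ giving equality in {\rm (i)}. In that case $g_j=f_j$.
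\end{thm}

\pf If (i) holds, then (\ref{gibbs}) with $q=e^{-D}\prod(f_j\circ p_j)^{c_j}$ gives (ii), and equality forces $f=q$.

Assume (ii), and let $g=\prod(g_j\circ p_j)^{c_j}$. If $f=g1_{\Omega'}/C$ is an admissible density, then (\ref{gibbs}) on each $M_j$ gives
\begin{equation}\label{back}
\ln C=\sum_jc_j\int f_j\ln g_j-S(f)\le\sum_jc_jS(f_j)-S(f)\le D\, .
\end{equation}
Fix a positive density $w$ on $\Omega$, with marginals $w_j$. Take for $\Omega'$ the set where $w\ge1/k$, $1/k\le g_j\circ p_j\le k$ and $w_j\circ p_j\le k$ for all $j$. Then $f$ and the $f_j$ are bounded and vanish off sets of finite measure, so $f$ is admissible. Letting $k\to\infty$ proves (i). Finally, if $e^{-D}g$ is an admissible density, then (\ref{back}) with $\Omega'=\Omega$ is a chain of equalities, and so $g_j=f_j$. \qed

\section{The subadditivity inequality in $\R^n$ and its extremizers}

Write $A=\{a_1,\dots,a_m\}$. For $J\subset\{1,\dots,m\}$ put $V_J={\rm span}\{a_j: j\in J\}$ and $c(J)=\sum_{j\in J}c_j$, and define
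$$K_A=\Big\{c\in[0,1]^m\ :\ \sum_jc_j=n\ \text{ and }\ c(J)\le\dim V_J\ \text{ for all }J\Big\}\, .$$
We call $X$ {\em admissible} if all the entropies occurring in (\ref{F}) with nonzero weight are finite. Let $D(A,c)$ be the supremum of $F$ over admissible vectors, and $D_{\cal G}(A,c)$ its supremum over centered nondegenerate Gaussian vectors. An {\em extremizer} is an admissible $X$ with $F(X)=D(A,c)$. Throughout, $G$ is a standard Gaussian vector and $\gamma$ is its density.

\begin{thm}\label{main}
For every $c\in[0,1]^m$ we have $D(A,c)=D_{\cal G}(A,c)$. This number is finite if and only if $c\in K_A$.
\end{thm}

The case $c\notin K_A$ is settled by the test vectors used in \cite{CC}. If $\sum c_j\ne n$, then $F(\lambda G)=F(G)+(n-\sum c_j)\ln\lambda$ is unbounded above. If $c(J)>\dim V_J$, let $P$ be the orthogonal projection onto $V_J$. For $0<\lambda\le1$, the Gaussian vector with covariance $\lambda P+\id-P$ has
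$$F\ge F(G)+\tfrac12\big(c(J)-\dim V_J\big)\ln(1/\lambda)\, .$$
In both cases $D=D_{\cal G}=\infty$.

So let $c\in K_A$. The vectors with $c_j>0$ then span $\R^n$. We discard the others, and {\em assume from now on that every $c_j$ is positive}.

\medskip
\noindent{\bf Remark:} Nothing is lost by considering only admissible vectors. If (\ref{F}) has a meaning and is not $-\infty$, then $S(X)<\infty$ and every $S(a_j\cdot X)>-\infty$. Each $a_j$ belongs to a basis drawn from $A$, so (\ref{classical}) shows that all these entropies are finite.
\medskip

The proof has three steps: we normalize, we compare $X$ with $G$, and we bound $F$.

\medskip
\noindent{\it Step 1: Normalization.} Given numbers $r_j>0$ and an invertible matrix $L$, a {\em change of frame} replaces $a_j$ by $r_jLa_j$ and $X$ by $(L^t)^{-1}X$. It multiplies $a_j\cdot X$ by $r_j$, so it subtracts $\ln r_j$ from $S(a_j\cdot X)$. It adds $\ln|\det L|$ to $S(X)$. Hence it alters $F$ by a constant independent of $X$. It also preserves the class of Gaussian vectors and the numbers $\dim V_J$.

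Fix an admissible $X$. First choose $r_j$ so that $r_j\,a_j\cdot X$ has the entropy of the normal law ${\cal N}(0,c_j)$. Then take $L=(\sum r_j^2\,a_j\otimes a_j)^{-1/2}$. In the new frame,
\begin{equation}\label{N}
\sum_{j=1}^m a_j\otimes a_j=\id\qquad\text{and}\qquad S(a_j\cdot X)=-\tfrac12\ln(2\pi e\,c_j)\quad\text{for all }j\, .
\end{equation}
In this frame the vector $Z$ of the introduction is $G$. We do not claim that $|a_j|^2=c_j$.

\medskip
\noindent{\it Step 2: Comparison.} The first identity in (\ref{N}) has two standard consequences. If $y_j\in\R$ and $v=\sum y_ja_j$, expanding the square gives
\begin{equation}\label{proj}
\sum_jy_j^2-|v|^2=\sum_j(y_j-a_j\cdot v)^2\ge0\, .
\end{equation}
If $\tau_j>0$, let $(e_l)$ be an orthonormal basis of eigenvectors of $\sum\tau_j\,a_j\otimes a_j$. Since $\sum_j(a_j\cdot e_l)^2=1$, the concavity of the logarithm gives
\begin{equation}\label{det}
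\ln\det\Big(\sum_j\tau_j\,a_j\otimes a_j\Big)=\sum_l\ln\Big(\sum_j(a_j\cdot e_l)^2\tau_j\Big)\ge\sum_j|a_j|^2\ln\tau_j\, .
\end{equation}
We use the change of variables formula in the following form \cite[Theorem 263D]{Fr}. If $E\subset\R^n$ is measurable, and $\Phi$ is injective on $E$ and differentiable at each point of $E$, then $\Phi(E)$ is measurable and
\begin{equation}\label{cov}
\int_E\varphi(\Phi(x))\,|\det\Phi'(x)|\dd x=\int_{\Phi(E)}\varphi(y)\dd y\qquad\text{for all Borel }\varphi\ge0\, .
\end{equation}

\begin{prop}\label{compare}
Let the $c_j$ be positive with sum $n$, and let $X$ be admissible and satisfy (\ref{N}). Then
$$\sum_jc_j\,S(a_j\cdot X)\le\sum_jc_j\,S(a_j\cdot G)\qquad\text{and}\qquad S(X)\ge S(G)\, .$$
\end{prop}

\pf Taking the trace in (\ref{N}) gives $\sum|a_j|^2=n$. Since $\ln t\le t-1$,
\begin{equation}\label{weights}
2\sum_jc_j\big(S(a_j\cdot X)-S(a_j\cdot G)\big)=\sum_jc_j\ln\frac{|a_j|^2}{c_j}\le\sum_j\big(|a_j|^2-c_j\big)=0\, .
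\end{equation}
This is the first inequality.

For the second, let $f_j$ and $H_j$ be the density and the distribution function of $a_j\cdot X$, and let $\gamma_j$ and $\Gamma_j$ be those of ${\cal N}(0,c_j)$. On the open interval $\{0<H_j<1\}$ define the nondecreasing function $T_j=\Gamma_j^{-1}\circ H_j$. Then $T_j(a_j\cdot X)$ has law ${\cal N}(0,c_j)$. Let $E_j$ be the set of points of this interval at which $H_j'=f_j>0$. By Lebesgue's differentiation theorem, $a_j\cdot X\in E_j$ almost surely. On $E_j$ we have $T_j'=f_j/\gamma_j(T_j)>0$. The two laws have the same entropy, so
\begin{equation}\label{moments}
\E\ln T_j'(a_j\cdot X)=S(f_j)-S(\gamma_j)=0\, ,\qquad \E\,T_j(a_j\cdot X)^2=c_j\, .
\end{equation}
Consider Barthe's map
$$\Phi(x)=\sum_jT_j(a_j\cdot x)\,a_j\, .$$
At each point of $E=\{x: a_j\cdot x\in E_j\text{ for all }j\}$ it is differentiable, with $\Phi'(x)=\sum T_j'(a_j\cdot x)\,a_j\otimes a_j$. Each $T_j$ is strictly increasing on $E_j$, so $(\Phi(x)-\Phi(\tilde x))\cdot(x-\tilde x)>0$ for distinct $x,\tilde x\in E$, and $\Phi$ is injective on $E$. By (\ref{cov}), the function $q=1_E\,\gamma(\Phi)\det\Phi'$ has integral at most $1$. Now (\ref{gibbs}), followed by (\ref{proj}), (\ref{det}) and (\ref{moments}), gives
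\begin{align*}
S(X)\ge\E\ln q(X)&=-\frac n2\ln(2\pi)-\frac12\,\E|\Phi(X)|^2+\E\ln\det\Phi'(X)\\
&\ge-\frac n2\ln(2\pi)-\frac12\sum_jc_j+0=S(G)\, .
\end{align*}
This is the second inequality. \qed

\medskip
\noindent{\it Step 3: Finiteness.} We apply (\ref{classical}) to one basis, chosen by the greedy rule of Edmonds \cite{Ed}.

\begin{lm}\label{greedy}
Let $c\in K_A$, and let $\delta\ge0$ satisfy $\dim V_J-c(J)\ge\delta$ for all nonempty proper subsets $J$. There is a constant $C$, depending only on $A$, such that for all admissible $X$,
$$F(X)\le C-\delta\Big(\max_jS(a_j\cdot X)-\min_jS(a_j\cdot X)\Big)\, .$$
\end{lm}

\pf Relabel so that the numbers $s_j=S(a_j\cdot X)$ are nonincreasing. Let $B$ be the set of $k$ for which $a_k$ is not in the span of its predecessors; it indexes a basis. Put $d_k=\dim V_{\{1,\dots,k\}}-(c_1+\dots+c_k)$. Then $d_0=d_m=0$ and $d_k-d_{k-1}=1_B(k)-c_k$. By (\ref{classical}) and summation by parts,
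$$F(X)+\ln|\det A_B|\le\sum_{k=1}^m\big(c_k-1_B(k)\big)s_k=-\sum_{k=1}^{m-1}d_k(s_k-s_{k+1})\le-\delta(s_1-s_m)\, .$$
There are only finitely many bases in $A$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Let $c\in K_A$ and let $X$ be admissible. In the frame (\ref{N}), Proposition~\ref{compare} gives $F(X)\le F(G)$. Returning to the original frame, $F(X)\le F(Z)\le D_{\cal G}(A,c)$. Lemma~\ref{greedy} with $\delta=0$ shows that the supremum is finite. \qed

\medskip
We turn to the cases of equality. Call $J$ {\em critical} if $c(J)=\dim V_J$. The following notion is from \cite{CC}.

\begin{defi}\label{red}
For $c\in K_A$, the family $A$ is \emph{totally reducible for $c$} if the indices of positive weight can be partitioned into nonempty sets $J_1,\dots,J_k$ such that $\R^n=V_{J_1}\oplus\dots\oplus V_{J_k}$ and no $J_i$ has a nonempty proper critical subset.
\end{defi}

Each $J_i$ is then critical, because the numbers $c(J_i)\le\dim V_{J_i}$ on either side add up to $n$. Changes of frame affect neither critical sets nor total reducibility.

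\begin{thm}\label{equality}
Let $c\in K_A$. An extremizer exists if and only if $A$ is totally reducible for $c$.

In that case, let $T$ be any invertible matrix for which the spaces $W_i=TV_{J_i}$ are mutually orthogonal. For each $i$ there is a unique positive definite operator $R_i$ on $W_i$ with
\begin{equation}\label{R}
\sum_{j\in J_i}c_j\,\frac{R_iTa_j\otimes R_iTa_j}{|R_iTa_j|^2}=\id_{W_i}\, ,\qquad{\rm trace}(R_i^2)=\dim W_i\, .
\end{equation}
Write $(T^t)^{-1}X=X_1+\dots+X_k$ with $X_i\in W_i$. Then $X$ is an extremizer if and only if the $X_i$ are independent, have finite entropy, and, whenever $\dim W_i\ge2$, $X_i$ is Gaussian with covariance a multiple of $R_i^2$.

If an extremizer has a finite covariance matrix $K$, one may take $T=K^{1/2}$.
\end{thm}

Say that a frame is {\em geometric} if $\sum a_j\otimes a_j=\id$ and $|a_j|^2=c_j$ for all $j$. Join $i$ to $j$ when $a_i\cdot a_j\ne0$, and call the connected components of this graph {\em blocks}. Distinct blocks span orthogonal subspaces. The first lemma collects familiar linear algebra (compare \cite{B,BCCT}).

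\begin{lm}\label{geom}
In a geometric frame:

{\rm (a)} $A$ is totally reducible for $c$, and the sets $J_i$ are necessarily the blocks.

{\rm (b)} $G$ is an extremizer. If there is only one block, the Gaussian extremizers are exactly those whose covariance is a multiple of $\id$.
\end{lm}

\pf (a) If $P$ is the orthogonal projection onto $V_J$, then
$$\dim V_J=\sum_j|Pa_j|^2=c(J)+\sum_{j\notin J}|Pa_j|^2\, .$$
So $J$ is critical exactly when it is a union of blocks, and the blocks are the minimal nonempty critical sets.

(b) Let $Y$ be Gaussian, with covariance $K=\sum\mu_l\,e_l\otimes e_l$ in an orthonormal basis $(e_l)$. By the concavity of the logarithm,
$$2\big(F(G)-F(Y)\big)=\sum_jc_j\ln\Big(\sum_l\frac{(a_j\cdot e_l)^2}{c_j}\,\mu_l\Big)-\sum_l\ln\mu_l\ge0\, ,$$
with equality exactly when every $a_j$ is an eigenvector of $K$. Eigenvectors that are not orthogonal share their eigenvalue, so with one block this means that $K$ is scalar. By Theorem~\ref{main}, $G$ is an extremizer. \qed

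\begin{lm}\label{rigid}
Let $X$ be an extremizer satisfying (\ref{N}). Then the frame is geometric. The projections of $X$ onto the spans of the blocks are independent, and those of dimension at least two are Gaussian.
\end{lm}

\pf Since $F(X)\ge F(G)$, every inequality in the proof of Proposition~\ref{compare} is an equality. Equality in (\ref{weights}) gives $|a_j|^2=c_j$. Equality in (\ref{gibbs}) says that $q$ is the density of $X$, so by (\ref{cov}) the vector $Y=\Phi(X)$ is standard Gaussian. Equality in (\ref{proj}) gives $T_j(a_j\cdot X)=a_j\cdot Y$ almost surely.

The function $U_j(s)=\inf\{t:T_j(t)\ge s\}$ is finite and nondecreasing on $\R$, and $U_j(T_j(t))=t$ on $E_j$. Hence, almost surely,
\begin{equation}\label{inverse}
a_j\cdot X=U_j(a_j\cdot Y)\quad\text{and}\quad X=\Psi(Y)\, ,\qquad\text{where }\ \Psi(y)=\sum_jU_j(a_j\cdot y)\,a_j\, .
\end{equation}
If $P$ projects onto the span of a block $J$, then $PX=\sum_{j\in J}U_j(a_j\cdot PY)\,a_j$ is a function of $PY$. This proves the independence.

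As $Y$ has a positive density, (\ref{inverse}) shows that $a_j\cdot\Psi(y)=U_j(a_j\cdot y)$ for almost every $y\in\R^n$. We differentiate this identity between locally bounded functions in the sense of distributions. The gradient of $U_j(a_j\cdot y)$ is $\kappa_ja_j$, where $\kappa_j$ is a distribution on $\R^n$ invariant under translations along $a_j^\perp$. Thus $\Psi'=\sum\kappa_j\,a_j\otimes a_j$ is symmetric, and
$$(a_i\cdot a_j)\,\kappa_j=a_j\cdot\Psi'a_i=a_i\cdot\Psi'a_j=(a_i\cdot a_j)\,\kappa_i\, .$$
So all the $\kappa_j$ with $j$ in the block $J$ equal one distribution $\kappa$. If $\dim V_J\ge2$, then $\kappa$ is invariant along two distinct hyperplanes, and is therefore constant. In that case $(P\Psi)'=\kappa P$, so $PX$ differs from $\kappa PY$ by a constant vector. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{equality}:} If an extremizer exists, Lemmas~\ref{rigid} and \ref{geom}(a) show that $A$ is totally reducible for $c$. Assume now that it is.

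Suppose first that $k=1$. If $n=1$, then $F$ is constant and all the assertions are clear. If $n\ge2$, Lemma~\ref{greedy} applies with some $\delta>0$. Take a maximizing sequence of centered Gaussian vectors, scaled so that their covariances $K$ satisfy $\max_j a_j\cdot Ka_j=1$. These matrices are bounded, and $\min_jS(a_j\cdot X)$ is constant along the sequence. By the lemma, all the $S(a_j\cdot X)$ stay bounded. Hence so does $S(X)$, which keeps $\det K$ away from $0$. Any limit point of the covariances yields an extremizer.

By Lemma~\ref{rigid}, all extremizers are Gaussian and some change of frame $(L,r_j)$ is geometric. The positive definite matrix $R=(L^tL)^{1/2}$ differs from $L$ by an orthogonal factor, so
$$\sum_jc_j\,\frac{Ra_j\otimes Ra_j}{|Ra_j|^2}=\id\, .$$
For {\em any} positive definite $R$ with this property, the frame $\sqrt{c_j}\,Ra_j/|Ra_j|$ is geometric and has one block. By Lemma~\ref{geom}(b), the extremizers are thus exactly the Gaussian vectors with covariance a multiple of $R^2$. This also determines $R$ up to a scalar.

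For general $k$, change frame by $T$, so that the spaces $V_{J_i}=W_i$ are orthogonal. Let $F_i$ be the functional (\ref{F}) on $W_i$ formed with the indices in $J_i$, and let $D_i$ be its supremum. The case $k=1$ applies to $F_i$; it provides $R_i$ and describes the extremizers. For Gaussian $X$, classical subadditivity gives $F(X)\le\sum F_i(X_i)$, so $D(A,c)\le\sum D_i$ by Theorem~\ref{main}. When the $X_i$ are independent, $F(X)=\sum F_i(X_i)$. Hence $D(A,c)=\sum D_i$, and sums of independent extremizers of the $F_i$ are extremizers of $F$.

Conversely, let $X$ be an extremizer. By Lemmas~\ref{rigid} and \ref{geom}(a), the $k$ families $(a_j\cdot X)_{j\in J_i}$ are independent, a statement that does not depend on the frame. So the $X_i$ are independent. They have finite entropy, because the logarithm of the density of $X$ is an integrable sum of independent terms. Therefore $\sum F_i(X_i)=\sum D_i$, and each $X_i$ is an extremizer.

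Finally, if $X$ has finite covariance $K$ in the original frame, the same independence gives $v\cdot Kw=0$ for $v\in V_{J_i}$, $w\in V_{J_l}$ and $i\ne l$. So the spaces $K^{1/2}V_{J_i}$ are mutually orthogonal. \qed

\section{Two consequences}

The first is the theorem of Brascamp and Lieb \cite{BL}.

\begin{cl}
Let all $c_j$ be positive. The supremum of $\int_{\R^n}\prod_jg_j(a_j\cdot x)^{c_j}\dd x$ over probability densities $g_j$ on $\R$ is $e^{D(A,c)}$. It is unchanged if the $g_j$ are required to be centered Gaussians.
\end{cl}

\pf The first claim is Theorem~\ref{dual}. Let $g_j$ be the marginals of a centered Gaussian vector $Y$, and let $C$ be the corresponding integral. Then (\ref{gibbs}) with $q=C^{-1}\prod g_j(a_j\cdot x)^{c_j}$ gives $F(Y)\le\ln C$. Now apply Theorem~\ref{main}. \qed

\medskip
The second restates the transport half of Proposition~\ref{compare} without any weights. Step 1 and (\ref{weights}) show that this one inequality contains $D=D_{\cal G}$ for all $A$ and $c$.

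\begin{cl}
Let the nonzero vectors $b_j$ satisfy $\sum b_j\otimes b_j=\id$. If $X$ and the $b_j\cdot X$ have finite entropy, then
$$n\,e^{-2S(X)/n}\le\sum_je^{-2S(b_j\cdot X)}\, .$$
\end{cl}

\pf Both sides are homogeneous of degree two in $X$. We may therefore assume that the numbers $c_j=e^{-2S(b_j\cdot X)}/(2\pi e)$ add up to $n$. Then (\ref{N}) holds for the $b_j$, and the claim reads $S(X)\ge S(G)$. \qed

\end{document}
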